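# The one-dimensional flat chain conjecture by mollification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Ambrosio–Kirchheim metric 1-current in $\mathbb R^d$ is a flat chain by showing that its mollifications converge to it in the flat norm. The proof is one application of the fundamental theorem of calculus. It uses no decomposition of currents or measures and no theorem of functional analysis.

## 1. Introduction

Ambrosio and Kirchheim [2, §11] asked whether the classical current $\tilde T$ induced by a metric $k$-current $T$ in $\mathbb R^d$ is always a flat chain. This note concerns $k=1$, where the answer is yes. The answer is also yes for $k=d$ [7]. Counterexamples for $2\le k<d$ have recently been announced by Alberti, Bellettini, Marchese and Takáč; see [11, 12].

**Known proofs for $k=1$.** The theorem is due to Schioppa [10]. His proof, and those of Alberti–Bate–Marchese [1] and De Masi–Marchese [6], rely on Alberti representations and width functions. Later proofs avoid these tools.

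- Marchese and Merlo [9] extract a "purely non-flat" part of $\tilde T$. They show that its flat norm equals its mass and, by Hahn–Banach, can be computed on closed forms. They reach a contradiction because a singular measure is mutually singular with almost all its translates.
- Arroyo-Rabasa and Bouchitté [3] and Bate, Caputo, Takáč, Valentine and Wald [4] study $\partial T$ through the Kantorovich–Rubinstein norm and the Lipschitz-free (Arens–Eells) space. Their results also cover large classes of metric spaces, which we do not consider.
- Bouafia and De Pauw [5] give the simplest previous proof that we know. They place $\partial T$ in the Lipschitz-free space, using its duality with Lipschitz functions and Dieudonné's results on the bounded weak\* topology. They then solve $-\operatorname{div}u=\partial T$ with $u\in L^1$, using Rademacher's theorem, the Hahn–Banach theorem and the closed range theorem.

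**What is new.** We give a direct proof that needs none of the tools just listed. The approximating normal currents are explicit and depend linearly on $T$, and their distance from $\tilde T$ is bounded by the explicit estimate (3) below. No assumption is made on the support of $T$.

The proof is in Section 3. Besides the definitions and calculus, it uses only the basic chain rule (2), which is also used in [5] and [9]. We derive (2) from the axioms in the appendix, so the proof depends on no cited result.

Two ideas are borrowed. The homotopy formula (4) is classical, and its dual form is the usual way to smooth a current already known to be normal; see [8, 4.1.9 and 4.1.18]. Applying the continuity axiom to small translations is an idea of [9], where it is done for closed test forms. Our observation is that no reduction to closed forms is needed. For any test form, the homotopy formula gives a small primitive up to a small error, and the formula itself bounds the Lipschitz constant of that primitive.

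## 2. Definitions and statement

**Classical currents.** A test form is a smooth, compactly supported differential form on $\mathbb R^d$. We identify 1-forms with vector fields, so that
$$d\omega_x(v,a)=\partial_v\omega(x)\cdot a-\partial_a\omega(x)\cdot v\qquad (x,v,a\in\mathbb R^d).$$
We write $\|\cdot\|$ for the supremum of the comass norm. For functions and 1-forms this is the usual supremum norm, and
$$\|d\omega\|=\sup\{|d\omega_x(v,a)|: x\in\mathbb R^d,\ |v|\le1,\ |a|\le 1\}.$$

A classical $k$-current $S$ is a continuous linear functional on test $k$-forms. Its boundary is given by $\partial S(\varphi)=S(d\varphi)$. Its mass and flat norm are
$$\mathbb M(S)=\sup\{S(\omega):\|\omega\|\le1\},\qquad 
\mathbb F(S)=\sup\{S(\omega):\|\omega\|\le 1,\ \|d\omega\|\le1\},$$
as in [5, 9]. The current $S$ is *normal* if $\mathbb M(S)+\mathbb M(\partial S)<\infty$. It is a *flat chain* if it is an $\mathbb F$-limit of normal currents. Federer's variant of this definition, with compact supports, is covered in Remark 1.

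**Metric currents.** A *metric 1-current* in $\mathbb R^d$ is a bilinear functional $T(f,\pi)$, defined for $f$ bounded and Lipschitz and $\pi$ Lipschitz, with the following properties.

- *Continuity.* If $\pi_n\to\pi$ pointwise and $\sup_n\operatorname{Lip}(\pi_n)<\infty$, then $T(f,\pi_n)\to T(f,\pi)$.
- *Locality.* If $\pi$ is constant on a neighbourhood of $\operatorname{spt}f$, then $T(f,\pi)=0$.
- *Finite mass.* There is a finite Radon measure $\mu$ such that $|T(f,\pi)|\le\operatorname{Lip}(\pi)\int|f|\,d\mu$ for all $f,\pi$.

The induced classical current is $\tilde T(\omega)=\sum_{i=1}^dT(\omega_i,x_i)$. It has finite mass, because
$$|\tilde T(\omega)|\le\sqrt d\int|\omega|\,d\mu. \tag{1}$$
The chain rule ([2, Theorem 3.5], or the appendix) says that
$$\tilde T(d\pi)=T(1,\pi)\qquad\text{for all }\pi\in C_c^\infty(\mathbb R^d). \tag{2}$$
For $\varepsilon>0$ put
$$\alpha(\varepsilon)=\sup\{|T(1,\pi)|:\ \pi\in C_c^\infty(\mathbb R^d),\ \|\pi\|\le\varepsilon,\ \|d\pi\|\le1\}.$$

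**Mollification.** Let $\rho_\varepsilon\ge0$ be a smooth function with integral $1$, supported in the ball $B(0,\varepsilon)$. For a test 1-form $\omega$ define
$$\omega_\varepsilon(x)=\int\omega(x+v)\,\rho_\varepsilon(v)\,dv,\qquad N_\varepsilon(\omega)=\tilde T(\omega_\varepsilon).$$

**Theorem.** *Let $T$ be a metric 1-current in $\mathbb R^d$. Then each $N_\varepsilon$ is normal, and*
$$\mathbb F(N_\varepsilon-\tilde T)\le(2+\varepsilon)\,\alpha(\varepsilon)+\varepsilon\,\mathbb M(\tilde T). \tag{3}$$
*The right-hand side tends to $0$ as $\varepsilon\to0$. In particular, $\tilde T$ is a flat chain of finite mass.*

## 3. Proof

**The current $N_\varepsilon$ is normal.** We have $\|\omega_\varepsilon\|\le\|\omega\|$. For a test function $\varphi$, integration by parts gives $\|(d\varphi)_\varepsilon\|\le\|\nabla\rho_\varepsilon\|_{L^1}\|\varphi\|$. Since $\tilde T$ has finite mass, so do $N_\varepsilon$ and $\partial N_\varepsilon$.

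**The estimate.** Let $\omega$ be a test 1-form with $\|\omega\|\le1$ and $\|d\omega\|\le1$. By the definition of $d\omega$,
$$\frac{d}{dt}\,\omega(x+tv)\cdot a=\partial_a\omega(x+tv)\cdot v+d\omega_{x+tv}(v,a).$$
Integrate over $t\in[0,1]$ and then against $\rho_\varepsilon(v)\,dv$. This gives
$$\omega_\varepsilon-\omega=d\pi+\eta, \tag{4}$$
where the test function $\pi$ and the test 1-form $\eta$ are defined by
$$\pi(x)=\int\!\!\int_0^1\omega(x+tv)\cdot v\;\rho_\varepsilon(v)\,dt\,dv,\qquad
\eta(x)\cdot a=\int\!\!\int_0^1d\omega_{x+tv}(v,a)\,\rho_\varepsilon(v)\,dt\,dv.$$
Since $|v|\le\varepsilon$ in these integrals, $\|\pi\|\le\varepsilon$ and $\|\eta\|\le\varepsilon$. Now (4) itself yields
$$\|d\pi\|\le\|\omega_\varepsilon\|+\|\omega\|+\|\eta\|\le2+\varepsilon.$$
Thus $\pi/(2+\varepsilon)$ is admissible in the definition of $\alpha(\varepsilon)$. Applying $\tilde T$ to (4) and using (2), we obtain
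$$(N_\varepsilon-\tilde T)(\omega)=T(1,\pi)+\tilde T(\eta)\le(2+\varepsilon)\,\alpha(\varepsilon)+\varepsilon\,\mathbb M(\tilde T).$$
Taking the supremum over $\omega$ proves (3).

**The limit.** If $\alpha(\varepsilon)$ did not tend to $0$, there would be 1-Lipschitz functions $\pi_n$ converging uniformly to $0$ with $\inf_n|T(1,\pi_n)|>0$. This contradicts the continuity axiom. $\qquad\blacksquare$

## 4. Remarks

**Remark 1 (Federer's convention).** In [8, 4.1.12] flat chains have compact support. The approximating normal currents must be supported in one compact set $K$ and converge in the seminorm $\mathbb F_K$. This seminorm is defined like $\mathbb F$, with the bounds on $\omega$ and $d\omega$ imposed only on $K$. When $\tilde T$ has compact support, the theorem gives this version too.

Indeed, the currents $\tilde T$ and $N_\varepsilon$, for $\varepsilon\le1$, are then all supported in one closed ball. Choose $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near that ball, with $0\le\chi\le1$ and $\|d\chi\|\le1$. Let $K=\operatorname{spt}\chi$. If $\omega$ and $d\omega$ have comass at most $1$ on $K$, then $\|\chi\omega\|\le1$ and $\|d(\chi\omega)\|\le2$. The current $N_\varepsilon-\tilde T$ takes the same value on $\omega$ and on $\chi\omega$. Hence
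$$\mathbb F_K(N_\varepsilon-\tilde T)\le2\,\mathbb F(N_\varepsilon-\tilde T)\longrightarrow0.$$

**Remark 2 (where $k=1$ is used).** Formula (4) and the bounds on $\pi$, $\eta$ and $d\pi$ hold for $k$-forms as well, by Cartan's identity $\partial_v\omega=d(\iota_v\omega)+\iota_v\,d\omega$. In that case $\pi$ is a $(k-1)$-form. For $k\ge 2$ a bound on $d\pi$ no longer bounds the Lipschitz constants of the coefficients of $\pi$, so the continuity axiom cannot be applied to them.

## Appendix: the chain rule

We prove the standard identity (2) from the axioms.

Let $\pi\in C_c^\infty(\mathbb R^d)$ and $\delta>0$. Cover $\operatorname{spt}\pi$ by finitely many open balls $B_j$, and choose linear functions $\ell_j$, such that $g_j=\pi-\ell_j$ satisfies $|\nabla g_j|\le\delta$ on $B_j$. Choose $f_j\in C_c^\infty(B_j)$ with $f_j\ge0$, with $\sum_jf_j\le1$ everywhere, and with $\sum_jf_j=1$ near $\operatorname{spt}\pi$.

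Locality gives $T(1,\pi)=\sum_jT(f_j,\pi)$, and bilinearity gives $T(f_j,\ell_j)=\tilde T(f_j\,d\ell_j)$. Since $d\pi=\sum_j f_j\,d\pi$, it follows that
$$T(1,\pi)-\tilde T(d\pi)=\sum_j\big[T(f_j,g_j)-\tilde T(f_j\,dg_j)\big].$$
Let $P_j$ be the nearest-point projection onto $\overline{B_j}$. The function $g_j\circ P_j$ is $\delta$-Lipschitz and equals $g_j$ on $B_j$. By locality and finite mass,
$$|T(f_j,g_j)|=|T(f_j,g_j\circ P_j)|\le\delta\int f_j\,d\mu.$$
By (1), $|\tilde T(f_j\,dg_j)|\le\sqrt d\,\delta\int f_j\,d\mu$. Summing over $j$ gives
$$|T(1,\pi)-\tilde T(d\pi)|\le(1+\sqrt d)\,\delta\,\mu(\mathbb R^d).$$
Letting $\delta\to0$ proves (2). $\qquad\blacksquare$
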